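# Maximal convex sets and maximal independent sets without a well-ordering of the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if ZF is consistent, then so is ZF + "every hypergraph on $\mathbb R$ has a maximal independent set" + "$\mathbb R$ cannot be well-ordered". No definability restriction is placed on the hypergraphs, and no large cardinals are used. We also determine, for every finite $n\ge4$, the strength over ZF of the statement that every subset of $\mathbb R^n$ has a maximal convex subset: it is equivalent to the statement that every graph on $\mathbb R$ has a maximal clique. These results answer questions of Yoshinobu.

## 1. Introduction

A *hypergraph* on $X$ is a set $\Gamma$ of nonempty finite subsets of $X$, called edges. A subset of $X$ is *independent* if it includes no edge. Following Yoshinobu [Y], we consider these statements in ZF.

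- $\mathrm{WO}_X$: $X$ can be well-ordered.
- $\mathrm{SC}_X$: every hypergraph on $X$ has a maximal independent set. This is the Teichmüller–Tukey lemma for families of subsets of $X$.
- $\mathrm{CQ}_X$: every graph on $X$ has a maximal clique.
- $\mathrm{EQ}_X$: every equivalence relation on $X$ has a transversal.
- $\mathrm{MCV}(V)$: every subset of the real vector space $V$ has a maximal convex subset. We write $\mathrm{MCV}(\kappa)$ if $V$ has a basis of size $\kappa$.

Let $\mathrm{Unif}_{\mathbb R}$, $\mathrm{DC}_{\mathbb R}$ and $\mathrm{CC}_{\mathbb R}$ denote uniformization, dependent choice and countable choice for reals. Then
$$\mathrm{WO}_{\mathbb R}\Rightarrow \mathrm{SC}_{\mathbb R}\Rightarrow \mathrm{CQ}_{\mathbb R}\Rightarrow \mathrm{EQ}_{\mathbb R}\Rightarrow \mathrm{Unif}_{\mathbb R}\Rightarrow \mathrm{DC}_{\mathbb R}\Rightarrow \mathrm{CC}_{\mathbb R}.$$

### Previous results

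Yoshinobu [Y] proved that $\mathrm{MCV}(2)$, $\mathrm{MCV}(3)$ and $\mathrm{MCV}(2^\omega)$ are equivalent to $\mathrm{CC}_{\mathbb R}$, $\mathrm{Unif}_{\mathbb R}$ and $\mathrm{SC}_{\mathbb R}$ respectively. His Questions 9.1–9.3 ask:

1. How strong is $\mathrm{MCV}(4)$? Does some $\mathrm{MCV}(n)$ produce irregular sets of reals?
2. Does "$\mathrm{MCV}(\kappa)$ for all well-orderable $\kappa$" imply $\mathrm{WO}_{\mathbb R}$?
3. Can any implication among WO, SC, CQ and EQ be reversed, for $\mathbb R$ or for $\mathcal P(\mathbb R)$?

The third question belongs to a line of work on maximal objects that exist without a well-ordering of $\mathbb R$. Such models were found for Hamel bases [BSWY], for transcendence bases [HS], and for several special sets at once [BCSWY]. The strongest result I know is Schilhan's [S]: it is consistent with $\mathrm{ZF}+\mathrm{DC}+\neg\mathrm{WO}_{\mathbb R}$ that every *projective* hypergraph has a maximal independent set. From an inaccessible cardinal, he obtains the same for hypergraphs belonging to $L(\mathbb R)$. The principle $\mathrm{SC}_{\mathbb R}$ demands more, since it also applies to hypergraphs defined from the maximal sets themselves.

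### New results

**Theorem A.** *If ZF is consistent, so is $\mathrm{ZF}+\mathrm{SC}_{\mathbb R}+\neg\mathrm{WO}_{\mathbb R}$. The same holds with $\mathcal P(\mathbb R)$ in place of $\mathbb R$.*

In the first model, every partition of $\mathbb R$ has a choice function and every filter on $\omega$ extends to an ultrafilter. Every real or rational vector space of size at most $2^\omega$ has a basis. Yet $\mathbb R$ cannot be well-ordered.

**Theorem B (ZF).** *For every finite $n\geq4$, $\mathrm{MCV}(n)$ is equivalent to $\mathrm{CQ}_{\mathbb R}$.*

This completes the classification in finite dimensions. In particular, $\mathrm{MCV}(4)$ yields a Vitali set. So it fails under $\mathrm{AD}_{\mathbb R}$, where $\mathrm{MCV}(3)$ holds by [Y].

**Theorem C (ZF).** *If $\kappa$ is a well-ordered cardinal that does not inject into $\mathbb R$, then $\mathrm{MCV}(\kappa)$ is equivalent to $\mathrm{WO}_{\mathbb R}$.*

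Theorems B and C answer the first two questions. Theorem A shows that none of SC, CQ and EQ implies WO, for either set in the third question. It also shows that $\mathrm{MCV}(2^\omega)$ is strictly weaker than the statement in the second question.

I do not decide whether $\mathrm{EQ}_{\mathbb R}$, $\mathrm{CQ}_{\mathbb R}$ and $\mathrm{SC}_{\mathbb R}$ differ from each other. The model for $\mathbb R$ satisfies $\mathrm{DC}_{\mathbb R}$, but full DC is not claimed.

### Method

For Theorem A we index Cohen reals by the points of a generic poset whose finitely generated down-sets form a well-founded lattice. A condition makes commitments about maximal independent sets. These must remain consistent when finitely many copies of the condition are glued together. The freedom to glue copies prevents a well-ordering. A combinatorial lemma (Lemma 3.2) shows that every candidate for membership can nevertheless be added or blocked.

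The "add or block" alternative is analogous to the dichotomy for mutually generic Cohen reals used in [S]. Products of Cohen forcing with a forcing of ground-model diagrams appear in the recent model for the Partition Principle [O], which credits earlier work of Holy–Schilhan and Pincus. Gluing finitely many copies along prescribed overlaps also appears in [O]. No result of these papers is used below.

Section 2 proves Theorems B and C. Sections 3–5 prove Theorem A and do not depend on Section 2.

## 2. Convex sets

We work in ZF. Write $]x,y[\;=\{tx+(1-t)y:0<t<1\}$. The first lemma uses the classical neighbourliness of the moment curve.

**Lemma 2.1.** *Let $\gamma:\Lambda\to V$. Suppose that for all $a,b\in\Lambda$, possibly equal, there is an affine function $f:V\to\mathbb R$ such that $f\circ\gamma$ is nonnegative and vanishes exactly on $\{a,b\}$. Then $\mathrm{MCV}(V)$ implies $\mathrm{CQ}_\Lambda$.*

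*Proof.* The map $\gamma$ is injective. Let $C=\operatorname{conv}\gamma(\Lambda)$. Each segment $[\gamma(a),\gamma(b)]$ is the zero set in $C$ of the corresponding $f$. It is therefore a face of $C$, and it contains no further point of $\gamma(\Lambda)$.

Given a graph on $\Lambda$, remove from $C$ all points $\gamma(a)$, and all segments $[\gamma(a),\gamma(b)]$ with $a\ne b$ nonadjacent. Call the remainder $Y$. Since we removed a union of faces, $]y,x[\;\subseteq Y$ for all $y\in Y$ and $x\in C$.

Put $X=Y\cup\gamma(\Lambda)$. For distinct $a,b$, the segment $]\gamma(a),\gamma(b)[$ lies in $Y$ if $a,b$ are adjacent, and misses $X$ otherwise. Thus $Y\cup\gamma(K)$ is convex exactly when $K$ is a clique.

If $W\subseteq X$ is convex, so is $W\cup Y$. A maximal convex subset of $X$ therefore has the form $Y\cup\gamma(K)$, and $K$ is a maximal clique. ∎

**Proof of Theorem C.** Let $V=\bigoplus_{\alpha<\kappa}\mathbb R^5$. Let $\gamma(\alpha,t)$ be the vector $(1,t,t^2,t^3,t^4)$ in the $\alpha$-th summand. A linear functional on $V$ amounts to a polynomial of degree at most $4$ for each $\alpha$. Given $(\alpha_1,t_1)$ and $(\alpha_2,t_2)$, use the polynomial $\prod_{i:\alpha_i=\alpha}(t-t_i)^2$ at $\alpha$. By Lemma 2.1, $\mathrm{MCV}(\kappa)$ implies $\mathrm{CQ}_{\kappa\times\mathbb R}$.

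Join two elements of $\kappa\times\mathbb R$ when they differ in both coordinates. A maximal clique is a partial injection from $\kappa$ to $\mathbb R$ that is total or onto. It cannot be total, so $\mathbb R$ is well-orderable.

Conversely, $\mathrm{WO}_{\mathbb R}$ makes $V$ well-orderable, and transfinite recursion gives $\mathrm{MCV}(V)$. ∎

**Proof of Theorem B.** For $n\ge4$, apply Lemma 2.1 with $\gamma(t)=(t,t^2,\dots,t^n)$ and the polynomials $(t-a)^2(t-b)^2$. This shows that $\mathrm{MCV}(n)$ implies $\mathrm{CQ}_{\mathbb R}$.

Now assume $\mathrm{CQ}_{\mathbb R}$. A *cell* is a nonempty convex subset of $\mathbb R^n$ that is open in its affine hull. We use the following elementary facts about relative interiors, which need no choice [R, Theorems 6.1–6.3 and 6.9].

- If $K$ is nonempty and convex, then $\operatorname{ri}K$ is a cell with the same closure and affine hull as $K$. Also $\operatorname{ri}\operatorname{cl}K=\operatorname{ri}K$.
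- If $O$ is a cell, $x\in O$ and $y\in\operatorname{cl}O$, then $]x,y[\;\subseteq O$.
- If $O,O'$ are cells, $x\in O$ and $y\in O'$, then $]x,y[\;\subseteq\operatorname{ri}\operatorname{conv}(O\cup O')$.

A cell is determined by its closure, so the set of cells injects into $\mathbb R$. Hence every graph on a set of cells has a maximal clique.

Fix $X\subseteq\mathbb R^n$. For convex $W\subseteq X$ consider the property

> $(*_d)$ Every cell $O$ with $\dim O\ge d$ and $\operatorname{conv}(W\cup O)\subseteq X$ is contained in $W$.

The empty set satisfies $(*_{n+1})$, and $(*_0)$ implies maximality. So it suffices to turn a set $W$ satisfying $(*_{d+1})$ into a set $W'$ satisfying $(*_d)$.

Form a graph whose vertices are the $d$-dimensional cells $O$ with
$$\operatorname{conv}(W\cup O)\subseteq X\quad\text{and}\quad W\cap\operatorname{aff}O\subseteq\operatorname{cl}O.$$
Join distinct $O,O'$ if $\operatorname{conv}(W\cup O\cup O')\subseteq X$ and, in addition, either their affine hulls differ or one cell contains the other. Let $\mathcal K$ be a maximal clique, and put $W'=W\cup\bigcup\mathcal K\subseteq X$.

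*The set $W'$ is convex.* Let $x\in O\in\mathcal K$ and $y\in W'$. If $y\in W\cap\operatorname{aff}O$, then $]x,y[\;\subseteq O$. If $y$ lies in a member of $\mathcal K$ with the same affine hull as $O$, then the larger of the two cells contains the segment.

In the remaining cases $y$ lies in a cell $O'\not\subseteq\operatorname{aff}O$, where either $O'=\{y\}\subseteq W$ or $O'\in\mathcal K$. Then $\operatorname{ri}\operatorname{conv}(O\cup O')$ has dimension greater than $d$. By $(*_{d+1})$ it is contained in $W$, and it contains $]x,y[$.

*The set $W'$ satisfies $(*_d)$.* Let $\Delta$ be a cell with $\dim\Delta\geq d$ and $\operatorname{conv}(W'\cup\Delta)\subseteq X$. If $\dim\Delta>d$, then $\Delta\subseteq W$. Otherwise put
$$O=\operatorname{ri}\operatorname{conv}\bigl(\Delta\cup(W'\cap\operatorname{aff}\Delta)\bigr).$$
This $d$-dimensional cell contains $\Delta$ and every member of $\mathcal K$ with the same affine hull. Its closure contains $W\cap\operatorname{aff}O$, and $\operatorname{conv}(W'\cup O)\subseteq X$. So $O$ is a vertex adjacent to every member of $\mathcal K\setminus\{O\}$. By maximality $O\in\mathcal K$, and hence $\Delta\subseteq W'$. ∎

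## 3. A combinatorial lemma

From now on we work in ZFC. Fix an infinite regular cardinal $\mu$ with $\mu^{<\mu}=\mu$. A set is *small* if it has size at most $\mu$. For the result about $\mathbb R$, take $\mu=\omega$.

### Spaces

A *space* is a small well-founded poset $P$, possibly empty, such that:

- $P$ is finitely generated as a down-set;
- the intersection of two finitely generated down-sets is finitely generated.

We call the finitely generated down-sets, including $\emptyset$, *closed*. They form a lattice $L(P)$. A closed subset of a space is again a space. Write ${\downarrow}a=\{b:b\le a\}$.

**Lemma 3.1.**

(a) *The finitely generated down-sets of a well-founded poset are well-founded under inclusion.*

(b) *Let $\mathcal M_1,\dots,\mathcal M_k$ be well-founded families of subsets of a set $W$, each containing $W$ and closed under binary intersections. Then the lattice of sets they generate is well-founded.*

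(c) *A small well-founded bounded distributive lattice is isomorphic to $L(P)$, where $P$ is its poset of nonzero join-irreducible elements. This poset is a space.*

*Proof.* These facts are standard.

(a) Assign to $B$ the natural sum of the ordinals $\omega^{\operatorname{rank}(a)}$ over its maximal elements $a$. If $B\subsetneq B'$, some maximal elements of $B'$ are missing from $B$. Each maximal element of $B$ that is not maximal in $B'$ lies strictly below a missing one. So the ordinal of $B$ is smaller.

(b) A meet-preserving image of a well-founded meet-semilattice is well-founded. Indeed, a descending sequence of images lifts to a descending sequence, by taking successive meets of preimages.

The family $\mathcal M=\{B_1\cap\dots\cap B_k:B_i\in\mathcal M_i\}$ is such an image of $\prod_i\mathcal M_i$. The family of finite unions of members of $\mathcal M$ is such an image of the lattice of finitely generated down-sets of $\mathcal M$. Now apply (a).

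(c) By well-foundedness, every element is a finite join of join-irreducibles. By distributivity, a join-irreducible below a finite join lies below one of its terms. So sending each element to the set of join-irreducibles below it is the required isomorphism. ∎

A *support map* from a space $W$ to a space $P$ is a function $\sigma:W\to L(P)$ such that
$$\sigma^*(B)=\{w\in W:\sigma(w)\subseteq B\}$$
is closed for every $B\in L(P)$. Think of $\sigma(w)$ as the part of $P$ on which $w$ depends.

A support map is monotone, so $\sigma(C)=\bigcup_{w\in C}\sigma(w)$ is closed whenever $C$ is closed. Support maps can therefore be composed, and $(\sigma'\sigma)^*=\sigma^*\sigma'^*$.

Call a map $L(P)\to L(W)$ *multiplicative* if it preserves binary intersections and the top element. Each $\sigma^*$ is multiplicative. Conversely, a multiplicative $\varphi$ equals $\sigma^*$ for a unique $\sigma$: let $\sigma(w)$ be the least $B$ with $w\in\varphi(B)$, which exists by Lemma 3.1(a).

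We will use the following extension principle.

> **(E)** Support maps to $P$ that are defined on finitely many closed subsets of $W$, and agree on overlaps, have a common extension to a support map on $W$.

To see this, give every remaining point the value $P$.

### Configurations

A *$P$-configuration* is a finite set $U$ with a symmetric function $E:U\times U\to L(P)$ satisfying
$$E(u,u)=P,\qquad E(u,u')\cap E(u',u'')\subseteq E(u,u'').$$
We always identify $u$ with $u'$ when $E(u,u')=P$. An *embedding* is a map preserving $E$. For closed $K\subseteq P$, the $K$-configuration $U|K$ is obtained by replacing $E$ with $E\cap K$ and making the resulting identifications.

Let $P\otimes U$ be the union of copies $e_u(P)$ of $P$, for $u\in U$, glued by the rule
$$e_u(a)=e_{u'}(b)\iff a=b\in E(u,u').$$
Give it the union of the orders on the copies. For closed $B,B'$ we have
$$e_u(B)\cap e_{u'}(B')=e_u\bigl(B\cap B'\cap E(u,u')\bigr).$$
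Hence $P\otimes U$ is a space and each copy is closed in it. A subset is closed exactly when its preimage under every $e_u$ is closed.

Let $K,P$ be spaces and $U$ a $K$-configuration. A *$P$-labelling* of $U$ is a support map $\sigma$ from $K\otimes U$ to $P$. Setting $\psi_u(B)=e_u^{-1}\sigma^*(B)$, this is the same as a family of multiplicative maps $\psi_u:L(P)\to L(K)$ with
$$\psi_u(B)\cap E(u,u')=\psi_{u'}(B)\cap E(u,u').\tag{1}$$
By (E), a labelling extends to any larger configuration.

Given such a labelling and a $P$-configuration $D$, let $U\otimes_\psi D$ be the $K$-configuration on $U\times D$ with
$$E\bigl((u,d),(u',d')\bigr)=E(u,u')\cap\psi_u\bigl(E(d,d')\bigr).\tag{2}$$
The configuration axioms follow from (1) and multiplicativity. This construction describes what happens to $U$ when $P$ is copied according to $D$ and each point is copied along with its support. We omit the subscript $\psi$ when it is clear.

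A *pattern* is a triple $(U,o,\psi)$, where $U$ is a $P$-configuration, $o\in U$, and $\psi$ is a $P$-labelling of $U$ with $\psi_o=\mathrm{id}$. Write $U-o$ for $U\setminus\{o\}$.

**Lemma 3.2.** *Let $\mathcal B$ be a nonempty class of nonempty $P$-configurations, closed under isomorphism. There is a pattern $(U,o,\psi)$ with $U\in\mathcal B$ such that, for every $P$-configuration $D$, no member of $\mathcal B$ embeds in $(U-o)\otimes_\psi D$.*

*Proof.* Call such a pattern a *solution* for $\mathcal B$. By Lemma 3.1(a), we may assume inductively that the lemma holds for every proper closed subset of $P$. If $P=\emptyset$, nonempty configurations are singletons and the lemma is trivial. Otherwise fix a maximal point $m$ of $P$.

**Case 1: some member of $\mathcal B$ has $m\notin E(u,u')$ for all distinct $u,u'$.**

Let $K$ be the union of these finitely many sets $E(u,u')$. It is closed, and $m\notin K$.

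For $K$-configurations $Z_0\subseteq Z$ and $k\ge0$, define a $P$-configuration
$$Z[k,Z_0]=(Z\times\{0,\dots,k-1\})\cup(Z_0\times\{k\})$$
by giving distinct elements $(z,i)$ and $(z',i')$ the overlap $E(z,z')$. The given member of $\mathcal B$ embeds in a configuration of this form. Let $k$ be least such that some member of $\mathcal B$ embeds in some $Z[k,Z_0]$.

Let $\mathcal B_0$ be the class of those $Z_0$ for which this happens, with this $k$ and some $Z\supseteq Z_0$. Its members are nonempty, because $Z[0,\emptyset]$ is empty and $Z[k,\emptyset]=Z[k-1,Z]$ for $k>0$.

By induction, $\mathcal B_0$ has a solution $(Z_0,z_0,\chi)$. Choose $Z$ witnessing $Z_0\in\mathcal B_0$, and extend $\chi$ to $Z$. Put $Y=Z[k,Z_0]$ and $o=(z_0,k)$.

Let $j:L(K)\to L(P)$ send $K$ to $P$ and fix every other set. It is multiplicative. Define
$$\psi_o=\mathrm{id},\qquad \psi_{(z,i)}(B)=j\bigl(\chi_z(B\cap K)\bigr)\quad\text{for }(z,i)\ne o.$$
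For every element of $Y$, including $o$, we have $\psi_{(z,i)}(B)\cap K=\chi_z(B\cap K)$. Distinct elements of $Y$ overlap inside $K$, so (1) holds.

For a $P$-configuration $D$, put
$$Z'=Z\otimes_\chi(D|K),\qquad Z_0'=(Z_0-z_0)\otimes_\chi(D|K).$$
The map $((z,i),d)\mapsto((z,d),i)$ is an isomorphism from $(Y-o)\otimes_\psi D$ onto $Z'[k,Z_0']$. To check this, take two elements $((z,i),d)$ and $((z',i'),d')$, and let
$$F=E(z,z')\cap\chi_z(E(d,d')\cap K).$$
On both sides their overlap is $F$ if $(z,i)\ne(z',i')$, and $j(F)$ otherwise.

Since $Z_0'\notin\mathcal B_0$, no member of $\mathcal B$ embeds in $(Y-o)\otimes_\psi D$. Taking $D$ to be a singleton shows that none embeds in $Y-o$. But some $U\subseteq Y$ belongs to $\mathcal B$. So $o\in U$, and restricting $\psi$ to $U$ gives a solution.

**Case 2: the general case.**

Let $K$ be generated by the maximal points of $P$ other than $m$. Then $P=K\cup{\downarrow}m$ and $m\notin K$. By induction, the class $\{Y|K:Y\in\mathcal B\}$ has a solution $(Z,z_0,\zeta)$.

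For a $K$-configuration $D$, identify $D$ with $\{z_0\}\otimes D$. Its complement in $Z\otimes_\zeta D$ is $(Z-z_0)\otimes_\zeta D$. Let $\mathcal B'$ consist of the $P$-configurations isomorphic to some $f^{-1}(D)$, where $Y\in\mathcal B$, $D$ is a $K$-configuration, and $f:Y\to Z\otimes_\zeta D$ satisfies
$$E(f(y),f(y'))=E(y,y')\cap K.\tag{3}$$

Members of $\mathcal B'$ are nonempty, since otherwise $Y|K$ would embed in $(Z-z_0)\otimes_\zeta D$.

Take $Y\in\mathcal B$ with $Y|K\cong Z$, and let $D$ be a singleton. This gives a member of $\mathcal B'$ all of whose overlaps contain $K$. The overlap of two distinct elements then omits $m$, as otherwise it would equal $P$. So Case 1 gives a solution $(U,o,\psi)$ for $\mathcal B'$.

Choose witnesses $Y,D,f$ with $U=f^{-1}(D)\subseteq Y$. We extend $\psi$ to $Y$.

By (1), the formula $\chi_{f(u)}(B)=\psi_u(B)\cap K$ defines a $P$-labelling of $f(U)$. Extend it to a $P$-labelling $\chi$ of $D$. The maps $\zeta_z\circ\chi_d$ form a $P$-labelling of $Z\otimes_\zeta D$. Indeed,
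$$\zeta_z(\chi_d(B))\cap E\bigl((z,d),(z',d')\bigr)=E(z,z')\cap\zeta_z\bigl(\chi_d(B)\cap E(d,d')\bigr),$$
and the right side is symmetric in $(z,d)$ and $(z',d')$, by (1) for $\zeta$ and $\chi$.

Pulling this labelling back along $f$ gives a support map on the closed subset $\bigcup_{y\in Y}e_y(K)$ of $P\otimes Y$. This subset meets $P\otimes U$ in $\bigcup_{u\in U}e_u(K)$. There the support map agrees with $\psi$, because $\zeta_{z_0}=\mathrm{id}$. By (E), we obtain a $P$-labelling $\theta$ of $Y$ that extends $\psi$ and satisfies
$$\theta_y(B)\cap K=\zeta_z(\chi_d(B))\qquad\text{whenever }f(y)=(z,d).\tag{4}$$

We claim that $(Y,o,\theta)$ is a solution for $\mathcal B$. Let $T$ be a $P$-configuration, and define
$$f':Y\otimes_\theta T\longrightarrow Z\otimes_\zeta(D\otimes_\chi T),\qquad f'(y,t)=(z,(d,t))\quad\text{where }f(y)=(z,d).$$
By (2), (3) and (4),
$$
\begin{aligned}
E\bigl(f'(y,t),f'(y',t')\bigr)
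&=E(z,z')\cap\zeta_z(E(d,d'))\cap\zeta_z\bigl(\chi_d(E(t,t'))\bigr)\\
&=E(y,y')\cap\theta_y(E(t,t'))\cap K.
\end{aligned}
$$
So $f'$ is well defined and satisfies (3).

Suppose that some $Y_1\subseteq(Y-o)\otimes_\theta T$ belongs to $\mathcal B$. Then $Y_1\cap f'^{-1}(D\otimes_\chi T)$ belongs to $\mathcal B'$. But it is a subset of $(U-o)\otimes_\psi T$, contrary to the choice of $(U,o,\psi)$. ∎

## 4. The forcing

### Atoms and frames

A *level* is a finite subset of $\omega$. For each level $\tau$, let $A_\tau=\{\tau\}\times\mu^+$. We call the elements of these sets *atoms*. Put $A^s=\bigcup_{\tau\subseteq s}A_\tau$.

Let $\mathcal G$ be the group of permutations $\pi$ of the atoms for which there is a permutation $\bar\pi$ of $\omega$ with $\pi[A_\tau]=A_{\bar\pi[\tau]}$ for all $\tau$. Call $\pi$ *level-preserving* if $\bar\pi=\mathrm{id}$. The group acts on all the objects defined below by renaming atoms and levels.

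An object $v$ is *supported* by a set $S$ of atoms if every level-preserving permutation that fixes $S$ pointwise also fixes $v$. Suppose that $S$ is small and supports $v$. Any level-preserving injection $e$ of $S$ into the atoms extends to a level-preserving permutation $\pi$. The object $\pi v$ does not depend on the extension, and we denote it by $ev$. It is supported by $e[S]$.

Let $\mathbb C$ be the forcing of partial functions $A_\emptyset\times\mu\to2$ of size less than $\mu$. It has the $\mu^+$-chain condition. Let $\mathcal N$ be the set of small subsets of $\mu\times\mathbb C$. We regard $\dot x\in\mathcal N$ as a name, with value
$$\dot x[g]=\{\alpha:\exists c\in g\ (\alpha,c)\in\dot x\}.$$
Every subset of $\mu$ in a $\mathbb C$-extension has such a name.

A *frame* on a level $s$ consists of spaces $P_\tau\subseteq A_\tau$ for $\tau\subseteq s$, and support maps $\sigma_{\tau\rho}$ from $P_\tau$ to $P_\rho$ for $\tau\subseteq\rho\subseteq s$. We require
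$$\sigma_{\tau\tau}(w)={\downarrow}w,\qquad\sigma_{\tau\rho}=\sigma_{\eta\rho}\sigma_{\tau\eta}\quad(\tau\subseteq\eta\subseteq\rho).$$

### Conditions

We define sets of conditions $\mathbb P_s$ by recursion on $|s|$.

Once $\mathbb P_\tau$ is defined, let $X_\tau$ be the set of triples $(H,c,\dot x)$ that are supported by a small subset of $A^\tau$ and satisfy
$$H\subseteq\mathbb P_\tau\times\mathbb C\times[\mathcal N]^{<\omega},\qquad c\in\mathbb C,\qquad\dot x\in\mathcal N.$$
Think of $H$ as a name for a hypergraph. The triple is a commitment that $c$ forces $\dot x$ into an independent set for that hypergraph.

A *precondition* $p$ with domain $s$ is a frame on $s$ together with small sets
$$J_{\tau\rho}\subseteq X_\tau\qquad(\tau\subsetneq\rho\subseteq s).$$
Every member of $J_{\tau\rho}$ must be supported by $\bigcup_{\eta\subseteq\tau}P_\eta$. We add a superscript $p$ when needed. For $t\subseteq s$, the restriction $p|t$ keeps only the levels contained in $t$.

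For preconditions, write $q\le p$ if:

- $\operatorname{dom}q\supseteq\operatorname{dom}p$;
- each $P^p_\tau$ is a closed subset of $P^q_\tau$, with the induced order;
- each $\sigma^q_{\tau\rho}$ extends $\sigma^p_{\tau\rho}$;
- each $J^q_{\tau\rho}$ includes $J^p_{\tau\rho}$.

**Copies.** Let $p$ be a precondition with domain $\rho$, and let $U$ be a nonempty $P_\rho$-configuration. Define $p\otimes U$ as the union of copies $e_u(p)$, for $u\in U$. For $w,w'\in P_\tau$, the gluing rule is
$$e_u(w)=e_{u'}(w')\iff w=w'\text{ and }\sigma_{\tau\rho}(w)\subseteq E(u,u').\tag{5}$$
At level $\tau$ this is the space of Section 3 for the overlaps $\sigma^*_{\tau\rho}(E(u,u'))$.

Put $\sigma_{\tau\eta}(e_uw)=e_u(\sigma_{\tau\eta}(w))$. This is well defined by (5) and the composition law. It is a support map because $e_u^{-1}\sigma^*_{\tau\eta}(B)=\sigma^*_{\tau\eta}(e_u^{-1}B)$.

Name the points by atoms of the appropriate levels, and put
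$$J^{p\otimes U}_{\tau\eta}=\bigcup_{u\in U}e_uJ^p_{\tau\eta}.$$
This defines a precondition up to a level-preserving permutation. The choice of names will not affect any property we consider.

**Clashes.** Let $r$ be a precondition with domain $\tau$. A set $Y\subseteq X_\tau$ *clashes over $r$* if there are $k\ge1$, members
$$(H,c_1,\dot x_1),\dots,(H,c_k,\dot x_k)\in Y$$
with the same first coordinate, and a triple $(q,c,\{\dot x_1,\dots,\dot x_k\})\in H$ with $q\le r$ and $c\le c_1,\dots,c_k$.

**Definition.** A precondition $p$ with domain $s$ belongs to $\mathbb P_s$ if the following holds. For all $\tau\subsetneq\rho\subseteq s$ and every nonempty $P_\rho$-configuration $U$, writing $r=(p|\rho)\otimes U$, the set $J^r_{\tau\rho}$ does not clash over $r|\tau$.

This definition refers to $\mathbb P_\tau$ only for $\tau\subsetneq s$, so the recursion is legitimate. Let $\mathbb P=\bigcup_s\mathbb P_s$. By induction, $\mathcal G$ acts on $\mathbb P$ by automorphisms. Restrictions of conditions are conditions.

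**Lemma 4.1.** *Let $r$ be a precondition. Suppose that every nonempty finite subset of each $J^r_{\tau\rho}$ lies in $J^p_{\tau\rho}$ for some condition $p$ with $r\le p$. Then $r$ is a condition.*

*Proof.* A clash in $(r|\rho)\otimes U$ uses copies of finitely many members of $J^r_{\tau\rho}$. Choose $p$ for these members. By (5), with the natural naming of points,
$$(r|\rho)\otimes U\le(p|\rho)\otimes(U|P^p_\rho).$$
So the same witnesses give a clash for $p$, which is impossible. ∎

Lemma 4.1 lets us enlarge the domain of a condition by putting empty spaces at the new levels. There the support maps take the value $\emptyset$, and the sets $J$ are empty. In the same way, two conditions with the same restriction to the intersection of their domains have a common extension.

**Lemma 4.2.** *If $p\in\mathbb P_\rho$ and $U$ is a nonempty $P_\rho$-configuration, then $p\otimes U\in\mathbb P_\rho$.*

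*Proof.* Let $r=p\otimes U$ and $\eta\subseteq\rho$. Let $D$ be a nonempty $P^r_\eta$-configuration. Then $(r|\eta)\otimes D$ is the union of the copies $e_de_u(p|\eta)$.

For $w\in P_\tau$ with $\tau\subseteq\eta$, two applications of (5) show that $e_de_u(w)=e_{d'}e_{u'}(w')$ exactly when $w=w'$ and
$$\sigma_{\tau\eta}(w)\subseteq\sigma^*_{\eta\rho}(E(u,u'))\cap e_u^{-1}(E(d,d')).$$
The right side is the closed set on which the two embeddings of $P_\eta$ agree. It therefore defines a $P_\eta$-configuration $U'$ on $U\times D$, and $(r|\eta)\otimes D\cong(p|\eta)\otimes U'$. Since $p$ is a condition, no clash occurs. ∎

**Lemma 4.3.** *Every decreasing sequence in $\mathbb P_s$ of length less than $\mu^+$ has a lower bound in $\mathbb P_s$.*

*Proof.* Let the sequence be $(p_i)$. Put $W_\tau=\bigcup_iP^{p_i}_\tau$, with the union order and the union maps $\sigma_{\tau\rho}$. Each $W_\tau$ is well-founded, since the $P^{p_i}_\tau$ are down-sets in it.

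Call $B\subseteq W_\tau$ *tame* if $B\cap P_\tau^{p_i}$ is closed for all $i$. Tame sets are closed under finite unions and intersections. The maps
$$\varphi_{\tau\rho}(B)=\{w\in W_\tau:\sigma_{\tau\rho}(w)\subseteq B\}$$
send tame sets to tame sets, preserve intersections and the top element, and satisfy $\varphi_{\tau\eta}\varphi_{\eta\rho}=\varphi_{\tau\rho}$.

By downward recursion on $\tau\subseteq s$, let $L_\tau$ be the lattice of sets generated by:

- the finitely generated down-sets of $W_\tau$, together with $W_\tau$ itself;
- the families $\varphi_{\tau\rho}[L_\rho]$, for $\tau\subsetneq\rho\subseteq s$.

These are finitely many families, each containing $W_\tau$ and closed under binary intersections. The first is well-founded by Lemma 3.1(a). The others are meet-preserving images of well-founded lattices. By Lemma 3.1(b), $L_\tau$ is a small well-founded lattice of tame sets.

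Let $P_\tau$ be its space of join-irreducibles. By tameness, the members of $L_\tau$ contained in $P^{p_i}_\tau$ are exactly the closed subsets of $P^{p_i}_\tau$. So identifying $w$ with ${\downarrow}w$ makes $P^{p_i}_\tau$ a closed subset of $P_\tau$. Name the other points by unused atoms.

The multiplicative maps $\varphi_{\tau\rho}:L_\rho\to L_\tau$ give support maps that satisfy the composition law and extend the old ones. Finally, put $J_{\tau\rho}=\bigcup_iJ^{p_i}_{\tau\rho}$. Lemma 4.1 shows that the result is a condition. ∎

An unused atom $a\in A_\tau$, with $\tau\subseteq s$, can be added to a condition in $\mathbb P_s$. Make it incomparable with all other points, and put $\sigma_{\tau\rho}(a)=\emptyset$ for $\rho\supsetneq\tau$. By Lemmas 4.1 and 4.3, we can therefore *absorb* any small subset of $A^s$ into a condition without changing its domain.

**Lemma 4.4.** *Let $p\in\mathbb P_s$, $t\subseteq s$ and $q\in\mathbb P_t$, with $q\le p|t$. There is $r\in\mathbb P_s$ with $r\le p$ and $r|t=q$.*

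*Proof.* Write $P_\rho,\sigma$ for the frame of $p$, and $Q_\rho,\sigma^q$ for that of $q$. For $\rho\subseteq s$, put
$$\rho^\circ=\rho\cap t,\qquad N_\rho=Q_{\rho^\circ}\setminus P_{\rho^\circ},\qquad R_\rho=P_\rho\sqcup N_\rho.$$
If $\rho\not\subseteq t$, the points of $N_\rho$ are to be renamed by unused atoms of $A_\rho$. We suppress this renaming.

For closed $C\subseteq Q_{\rho^\circ}$, put
$$\iota_\rho(C)=\sigma_{\rho^\circ\rho}(C\cap P_{\rho^\circ})\cup(C\cap N_\rho).$$
Order $R_\rho$ by keeping $P_\rho$ as a down-set with its old order, and letting the principal down-set of $w\in N_\rho$ be $\iota_\rho({\downarrow}w)$. This is a well-founded partial order.

Since $\iota_\rho$ preserves unions, the finitely generated down-sets of $R_\rho$ are the sets $B\cup\iota_\rho(C)$ with $B\in L(P_\rho)$ and $C\in L(Q_{\rho^\circ})$. They include $R_\rho$ itself. We may always take $B$ to be the entire part lying in $P_\rho$. With this convention,
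$$(B\cup\iota_\rho(C))\cap(B'\cup\iota_\rho(C'))=(B\cap B')\cup\iota_\rho(C\cap C'),$$
so $R_\rho$ is a space. Also
$$\{a\in Q_{\rho^\circ}:\iota_\rho({\downarrow}a)\subseteq B\cup\iota_\rho(C)\}=\sigma^*_{\rho^\circ\rho}(B)\cup C,$$
so $a\mapsto\iota_\rho({\downarrow}a)$ is a support map.

Define $\sigma^r_{\tau\rho}$ to be $\sigma_{\tau\rho}$ on $P_\tau$, and $\iota_\rho\sigma^q_{\tau^\circ\rho^\circ}$ on $N_\tau$. For closed $C\subseteq Q_{\tau^\circ}$ we have
$$\sigma^r_{\tau\rho}(\iota_\tau(C))=\iota_\rho\bigl(\sigma^q_{\tau^\circ\rho^\circ}(C)\bigr).\tag{6}$$
Indeed, both sides are the union of $\sigma_{\tau^\circ\rho}(C\cap P_{\tau^\circ})$ and the sets $\sigma^r_{\tau\rho}(w)$ for $w\in C\cap N_\tau$.

For closed $B\subseteq R_\rho$, the set $C=\{a\in Q_{\tau^\circ}:\iota_\rho(\sigma^q_{\tau^\circ\rho^\circ}(a))\subseteq B\}$ is closed. By (6),
$$(\sigma^r_{\tau\rho})^*(B)=\sigma^*_{\tau\rho}(B\cap P_\rho)\cup\iota_\tau(C).$$
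So $\sigma^r_{\tau\rho}$ is a support map. The composition law holds on $P_\tau$ because it holds in $p$. On $N_\tau$ it follows from (6) and the law in $q$.

This frame extends that of $p$, and it equals that of $q$ on levels contained in $t$. Take $J^r_{\tau\rho}=J^q_{\tau\rho}$ if $\rho\subseteq t$, and $J^r_{\tau\rho}=J^p_{\tau\rho}$ otherwise. Lemma 4.1 completes the proof. ∎

The next lemma says that every commitment can be made or blocked.

**Lemma 4.5.** *Let $p\in\mathbb P$, let $\tau\subsetneq\rho$ be levels, and let $v=(H,c,\dot x)\in X_\tau$. There is $r\le p$ in $\mathbb P$, with $\rho\subseteq\operatorname{dom}r$, such that one of the following holds.*

(i) *$v\in J^r_{\tau\rho}$.*

(ii) *There are $k\ge0$, triples $(H,c_i,\dot x_i)\in J^r_{\tau\rho}$ for $1\le i\le k$, and $c'\le c,c_1,\dots,c_k$ such that $(r|\tau,c',\{\dot x,\dot x_1,\dots,\dot x_k\})\in H$.*

*Proof.* First enlarge the domain of $p$ to include $\rho$. By Lemma 4.4 it suffices to treat $p|\rho$, so assume $\operatorname{dom}p=\rho$. Absorb into $p$ a small support of $v$ contained in $A^\tau$.

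Let $\mathcal B$ be the class of $P_\rho$-configurations $C$ such that, for some nonempty configuration $U\supseteq C$,
$$J^{p\otimes U}_{\tau\rho}\cup\{e_uv:u\in C\}\quad\text{clashes over }(p\otimes U)|\tau.\tag{7}$$
Since $p$ is a condition, the empty configuration is not in $\mathcal B$. If $\mathcal B$ has no members, then adding $v$ to $J^p_{\tau\rho}$ gives a condition, and (i) holds.

Otherwise, take the pattern $(C,o,\psi)$ given by Lemma 3.2. Choose $U\supseteq C$ witnessing (7), and extend $\psi$ to $U$. Let $\lambda$ be the corresponding support map from $P_\rho\otimes U$ to $P_\rho$. Name the points of $p\otimes U$ so that $e_o$ is the inclusion. Since $\psi_o=\mathrm{id}$, we have $\lambda(a)={\downarrow}a$ for $a\in P_\rho$.

Obtain $p'$ from $p\otimes U$ by two changes.

1. Replace the top space $P_\rho\otimes U$ by $P_\rho$. For each $\eta\subsetneq\rho$, replace the map $\sigma^{p\otimes U}_{\eta\rho}$ by $\lambda\sigma^{p\otimes U}_{\eta\rho}$.
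2. Add the triples $e_uv$, for $u\in C-o$, to $J_{\tau\rho}$.

Then $p'$ is a precondition and $p'\le p$. We check that it is a condition.

For $\eta\subsetneq\rho$, the restriction $p'|\eta=(p\otimes U)|\eta$ is a condition by Lemma 4.2. It remains to consider $p'\otimes D$ for a nonempty $P_\rho$-configuration $D$.

Let $w\in P^p_\eta$ with $\eta\subsetneq\rho$. In $p'\otimes D$ we have $e_de_u(w)=e_{d'}e_{u'}(w')$ exactly when $w=w'$ and
$$\sigma^p_{\eta\rho}(w)\subseteq E(u,u')\cap\psi_u(E(d,d')).$$
By (2), this is the gluing rule for $U'=U\otimes_\psi D$. So $p'\otimes D$ and $p\otimes U'$ agree on all levels properly contained in $\rho$. Their sets $J_{\eta\rho}$ also agree, except that
$$J^{p'\otimes D}_{\tau\rho}=J^{p\otimes U'}_{\tau\rho}\cup\{e_yv:y\in(C-o)\otimes_\psi D\}.$$
This set does not clash over $(p\otimes U')|\tau$, because $(C-o)\otimes_\psi D\notin\mathcal B$. The other sets $J_{\eta\rho}$ do not clash because $p$ is a condition. Thus $p'\in\mathbb P_\rho$.

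By (7), the set $J^{p'}_{\tau\rho}\cup\{v\}$ clashes over $p'|\tau$. The clash must use $v$, since $p'$ is a condition. It is therefore witnessed by a triple $(q,c',\{\dot x,\dot x_1,\dots,\dot x_k\})\in H$ with $q\le p'|\tau$. Lemma 4.4 gives $r\le p'$ with $r|\tau=q$, and (ii) holds. ∎

## 5. The model

For a level $s$ and a small set $S\subseteq A^s$, let
$$\operatorname{fix}(s,S)=\{\pi\in\mathcal G:\bar\pi\text{ fixes }s\text{ pointwise and }\pi\text{ fixes }S\text{ pointwise}\}.$$
These subgroups generate a normal filter on $\mathcal G$.

Let $G\times g$ be generic for $\mathbb P\times\mathbb C$ over the ground model $V$. Let $M$ be the associated symmetric extension, consisting of the values of the hereditarily symmetric names. Then $M\models\mathrm{ZF}$ [J, Lemma 15.51].

We regard each $\dot x\in\mathcal N$ as a $\mathbb P\times\mathbb C$-name. It is hereditarily symmetric. Below, $\Vdash$ is the ordinary forcing relation of $\mathbb P\times\mathbb C$.

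**Lemma 5.1.** *Suppose that $\operatorname{fix}(s,S)$ fixes all names in a statement $\varphi$. If $s\subseteq\operatorname{dom}p$ and $(p,c)\Vdash\varphi$, then $(p|s,c)\Vdash\varphi$.*

*Proof.* Let $(q,c')\le(p|s,c)$. Choose $\pi\in\mathcal G$ that fixes $A^s$ pointwise and satisfies $\bar\pi[\operatorname{dom}p]\cap\operatorname{dom}q=s$. Then $(\pi p,c)\Vdash\varphi$ and $(\pi p)|s=p|s$.

By Lemma 4.4, there is $r\le\pi p$ with the same domain as $\pi p$ and with $r|s=q|s$. The conditions $r$ and $q$ agree on the intersection of their domains, so they are compatible. Hence $(q,c')$ has an extension forcing $\varphi$. ∎

**Lemma 5.2.** $\mathcal P(\mu)^M=\{\dot x[g]:\dot x\in\mathcal N\}$.

*Proof.* By Lemma 4.4, $(G\cap\mathbb P_s)\times g$ is generic for $\mathbb P_s\times\mathbb C$. By Lemma 5.1, each subset of $\mu$ in $M$ lies in $V[(G\cap\mathbb P_s)\times g]$ for some $s$.

Easton's lemma [J, Lemma 15.19] concerns a product of a forcing closed under sequences of length at most $\mu$ with a $\mu^+$-c.c. forcing. It says that every subset of $\mu$ in the extension lies in the extension by the second factor. By Lemma 4.3 it applies here, so our subset lies in $V[g]$.

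The reverse inclusion holds because the names in $\mathcal N$ are hereditarily symmetric. ∎

**Proposition 5.3.** $M\models\mathrm{SC}_{\mathcal P(\mu)}$.

*Proof.* Let $\Gamma\in M$ be a hypergraph on $\mathcal P(\mu)^M$, with a name $\dot\Gamma$ fixed by $\operatorname{fix}(\tau,S)$. For finite $F\subseteq\mathcal N$, let $F^\bullet$ be the canonical name for the set of values of its members. Put
$$H=\{(q,c,F)\in\mathbb P_\tau\times\mathbb C\times[\mathcal N]^{<\omega}:(q,c)\Vdash F^\bullet\in\dot\Gamma\}.$$
The set $S$ supports $H$. Hence $(H,c,\dot x)\in X_\tau$ for all $c\in\mathbb C$ and $\dot x\in\mathcal N$.

Fix a level $\rho\supsetneq\tau$. Let $\dot I$ be the name that contains $\dot x$ with condition $(p,c)$ whenever $\rho\subseteq\operatorname{dom}p$ and $(H,c,\dot x)\in J^p_{\tau\rho}$. This name is fixed by $\operatorname{fix}(\rho,S)$, so its value $I$ belongs to $M$.

*The set $I$ is independent.* Suppose that $\{x_1,\dots,x_k\}\subseteq I$ is an edge. Choose names $\dot x_i$ and conditions $(p_i,c_i)\in G\times g$ witnessing $x_i\in I$, and let $F=\{\dot x_1,\dots,\dot x_k\}$. Take $(p,c)\in G\times g$ below all $(p_i,c_i)$ that forces $F^\bullet\in\dot\Gamma$.

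By Lemma 5.1, $(p|\tau,c,F)\in H$. So $J^p_{\tau\rho}$ clashes over $p|\tau$. This contradicts the definition of a condition, applied with a one-element configuration.

*The set $I$ is maximal.* Fix $\dot x\in\mathcal N$. Given any $(p,c)$, apply Lemma 4.5 to $p$ and $(H,c,\dot x)$. In case (i), $(r,c)$ forces $\dot x\in\dot I$. In case (ii), $(r,c')$ forces that $\dot I\cup\{\dot x\}$ includes a member of $\dot\Gamma$.

By genericity, either $\dot x[g]\in I$ or $I\cup\{\dot x[g]\}$ is not independent. By Lemma 5.2, this covers every element of $\mathcal P(\mu)^M$. ∎

**Proposition 5.4.** $M\models\neg\mathrm{WO}_{\mathcal P(\mu)}$.

*Proof.* For $a\in A_\emptyset$, let $\dot x_a\in\mathcal N$ be the canonical name for the $a$-th Cohen subset of $\mu$. These subsets are forced to be distinct, and $\pi\dot x_a=\dot x_{\pi a}$.

Suppose the proposition fails. Then there are a name $\dot f$, fixed by some $\operatorname{fix}(s,S)$, and a condition $(p,c)$ forcing that $\dot f$ injects $\{\dot x_a:a\in A_\emptyset\}$ into the ordinals. By Lemma 5.1, we may assume $p\in\mathbb P_s$. Absorb $S$ into $p$.

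Extend $p$ by adding one new point $a_\tau$ at each level $\tau\subseteq s$. Make it incomparable with all old points, and put $\sigma_{\tau\rho}(a_\tau)=\{a_\rho\}$. By Lemma 4.1 this gives a condition $p^+$. Write $a=a_\emptyset$.

Choose $(q,c')\le(p^+,c)$ and an ordinal $\alpha$ with $(q,c')\Vdash\dot f(\dot x_a)=\alpha$. By Lemma 5.1 and absorption, we may assume that $q\in\mathbb P_s$ and that $q$ contains all atoms occurring in $c'$.

Let $U=\{0,1\}$ be the $P^q_s$-configuration with $E(0,1)=P^p_s$. By Lemma 4.2, $r=q\otimes U$ is a condition. Name its points so that $e_0$ is the inclusion, and extend $e_1$ to a level-preserving permutation $\pi$. Then $r\le q$ and $r\le\pi q$. By (5):

- $\pi$ fixes every atom of $p$, so $\pi\in\operatorname{fix}(s,S)$.
- $\pi a\neq a$, since $a_s\notin P^p_s$.
- Every atom of $q$ is either fixed by $\pi$ or moved outside $q$, so $c'\cup\pi c'\in\mathbb C$.

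Therefore $(r,c'\cup\pi c')$ extends $(p,c)$ and forces
$$\dot f(\dot x_a)=\alpha=\dot f(\dot x_{\pi a}).$$
This contradicts injectivity. ∎

**Proof of Theorem A.** If ZF is consistent, so is ZFC + CH. Work in that theory.

With $\mu=\omega$, Propositions 5.3 and 5.4 give a symmetric extension satisfying $\mathrm{SC}_{\mathbb R}+\neg\mathrm{WO}_{\mathbb R}$.

Now take $\mu=\omega_1$, which CH permits. The forcing $\mathbb C$ adds no reals, so by Lemma 5.2 the reals of $M$ are those of $V$. A ground-model bijection between $\mathbb R$ and $\mu$ then gives $|\mathcal P(\mathbb R)|=|\mathcal P(\mu)|$ in $M$. The same two propositions give $\mathrm{SC}_{\mathcal P(\mathbb R)}+\neg\mathrm{WO}_{\mathcal P(\mathbb R)}$. ∎
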